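\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{conjecture}[theor]{Conjecture}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Supporting Trees for Rearrangements:\\ their Number and their Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine asymptotically how many supporting trees are needed for a rearrangement of the dyadic intervals that satisfies Semenov's condition in both directions with constant $C$. It suffices to take $C+O(\sqrt{C\log 2C})$ trees, and $\lfloor C\rfloor+1$ may be necessary.

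The trees can be chosen with distortion exponential in the width of the rearrangement, a quantity between $C$ and $3C^2$. Exponential growth is unavoidable, even for shifts and even if any finite number of trees is allowed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cD$ be the collection of dyadic intervals in $[0,1)$. A \emph{rearrangement} is a bijection $\tau:\cD\to\cD$ with $|\tau(I)|=|I|$. By Semenov's theorem \cite{sem}, the operator $Th_I=h_{\tau(I)}$ on the Haar system is an isomorphism on $L^p$, $1<p\ne2<\infty$, precisely when
\begin{equation}\label{semenov}
\Big|\bigcup_{J\subseteq I}\tau(J)\Big|\le C|I|
\quad\text{and}\quad
\Big|\bigcup_{J\subseteq I}\tau^{-1}(J)\Big|\le C|I|,\qquad I\in\cD,
\end{equation}
for some $C$. From now on $C\ge1$ is the least such constant.

Write $I_1=I$ and $I_2=\tau(I)$. Following Kamont and M\"uller \cite{km}, a \emph{supporting tree} for $\cF\subseteq\cD$, with constants $c,\delta>0$, is a family of measurable sets $A_I\subseteq[0,1)$, $I\in\cF$, any two of which are nested or disjoint, such that
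$$
|A_I|\le c|I|\quad\text{and}\quad |A_I\cap I_i|\ge\delta|I|,\qquad I\in\cF,\ i=1,2.
$$
We call $c/\delta$ the \emph{distortion}. The combinatorial problem posed in \cite{km} is the following.

\begin{conjecture}[Kamont and M\"uller]\label{conj}
If \eqref{semenov} holds, then $\cD$ is a union of $N(C)$ collections, each having a supporting tree.
\end{conjecture}

Our subject is the quantitative form of this problem: what is the smallest possible $N(C)$, and how small can the distortion be made? The distortion is governed by the following parameter. A \emph{square} is a pair $f=(F_1,F_2)$ of dyadic intervals of equal length. Its \emph{shadows} are
$$
\sh_i(f)=\bigcup\{I_i:\ I\in\cD,\ I_1\subseteq F_1,\ I_2\subseteq F_2\},\qquad i=1,2.
$$
The \emph{width} $W$ of $\tau$ is the least integer with
\begin{equation}\label{width}
\sum_{f:\,F_i=L}\big(|\sh_1(f)|+|\sh_2(f)|\big)\le W|L|,\qquad L\in\cD,\ i=1,2.
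\end{equation}
We shall see that $C\le W\le3C^2$. The letter $K$ denotes absolute constants.

\begin{theor}\label{main}
Let $\tau$ satisfy \eqref{semenov}. Then $\cD$ can be partitioned into
$$
N\le C+K\sqrt{C\log 2C}
$$
collections that have supporting trees with common constants
$$
c\le1,\qquad \delta\ge W^{-KW},\qquad c/\delta\le 2^{KW}.
$$
\end{theor}

\begin{theor}\label{lower}
Let $d\ge1$ be an integer.
\begin{itemize}
\item[(a)] There is a rearrangement with $C\le d$ for which at least $d+1$ supporting trees are needed, whatever their constants.
\item[(b)] There is a shift with $W\le4d+4$ such that $c/\delta\ge2^d$ whenever $\cD$ is a finite union of collections having supporting trees with constants $c,\delta$.
\end{itemize}
\end{theor}

Thus Conjecture~\ref{conj} holds, the optimal $N(C)$ satisfies $N(C)/C\to1$, and the optimal distortion for width $W$ is $2^{\Theta(W)}$. One decomposition attains both bounds. We place these results in context.

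\begin{enumerate}
\item Kamont and M\"uller \cite[Section 4]{km} construct trees, after composition with auxiliary maps, for shifts whose parameters occupy at most two intervals of each small length, and for the related decomposable shifts. Theorems~\ref{main} and \ref{lower}(b) show that for shifts occupying $\kappa$ intervals the optimal distortion is $2^{\Theta(\kappa)}$.
\item Figiel's shift $I\mapsto I+m|I|$ is handled by $O(\log(2+|m|))$ nested collections with absolute constants; see \cite{fig}, \cite{lech}, and \cite{lp} for spaces of homogeneous type. By Theorem~\ref{lower}(b), absolute constants cannot be kept in general, at any price in the number of trees.
\item Supporting trees were introduced to estimate $T\otimes\mathrm{Id}_E$ on $L^p_E$ for UMD spaces $E$. That application is the theorem on supporting trees in \cite[Section 2]{km}, and we do not repeat it.
\item Several tools are borrowed: the rounding method of Beck and Fiala \cite{bf}, the star colouring of Alon, McDiarmid and Reed \cite{amr}, Bernshteyn's measurable local lemma \cite{ber}, the idea of coupling from the past \cite{pw}, and the edge count behind the cost of an equivalence relation \cite{lev}.
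\item Two gaps remain. In terms of $C$ alone, we only locate the logarithm of the optimal distortion between constant multiples of $C$ and $C^2$. Also, our bound for $\log(1/\delta)$ exceeds that for $\log(c/\delta)$ by a factor $\log W$.
\end{enumerate}

Section~\ref{prel} collects the tools. Section~\ref{finite} shows that every finite collection has a single supporting tree, and the distortion bound comes from there. Section~\ref{infinite} passes to all of $\cD$, and only there does the number of trees enter. Section~\ref{examples} contains the examples.

\section{Preliminaries}\label{prel}

\paragraph{Dyadic intervals.}
The intervals in $\cD_n=\{I:|I|=2^{-n}\}$ have \emph{level} $n$, and $D_n(x)$ is the one containing $x$. We write $\cB^*$ for the union of a collection $\cB$, and $Q(L)=\{J\in\cD:J\subseteq L\}$. Applying \eqref{semenov} to the maximal intervals of $\cB$ gives
\begin{equation}\label{global}
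|\tau(\cB)^*|\le C|\cB^*|,\qquad |\tau^{-1}(\cB)^*|\le C|\cB^*|.
\end{equation}

\paragraph{The width.}
By \eqref{global}, the measures of the two shadows of a square differ by a factor of at most $C$. The sets $\sh_2(f)$ with $F_1=L$ partition $\tau(Q(L))^*$, and similarly with the sides exchanged. Hence $C\le W\le\lceil C+C^2\rceil\le3C^2$. The square $(L,\tau(L))$ shows that $W\ge2$.

\paragraph{Shifts.}
A \emph{shift} is given by $\tau(I)=I+a_n \pmod 1$ for $I\in\cD_n$, where $a_n\in[0,1)$ is a multiple of $2^{-n}$. Suppose that, for every $n$, the set $\{a_l:l\ge n\}$ meets at most $\kappa$ intervals of $\cD_n$. Then at most $2\kappa$ squares with a prescribed side $F_i$ have non-empty shadows, so $W\le4\kappa$.

\paragraph{Lyapunov's theorem.}
We use the convexity theorem in this form. Given a non-atomic $\sigma$-algebra, finitely many measurable sets $B$, and finitely many $\theta_r\ge0$ with $\sum\theta_r\le1$, there are disjoint sets $V_r$ in the $\sigma$-algebra with $|V_r\cap B|=\theta_r|B|$ for all $r$ and $B$.

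\paragraph{Rounding.}
The next lemma is proved by the method of \cite{bf}.

\begin{lemma}\label{round}
Let $v_a$ be finitely many random vectors in a space $\mathbb R^m$, each taking finitely many values, all of $\ell^1$ norm at most $1$. One can select a value $v_a'$ of each $v_a$ so that $\|\sum_a(v_a'-\mathbb Ev_a)\|_\infty\le2$.
\end{lemma}

\begin{proof}
Regard the probabilities of the values as variables, and call those in $(0,1)$ free. Suppose that $F>0$ variables are free. At most $F/2$ indices $a$ have a free variable. Call a coordinate heavy if its moduli, summed over the values with free probability, exceed $2$. Fewer than $F/2$ coordinates are heavy. We can therefore move the free variables along a line, preserving the total probability for each $a$ and the heavy coordinates of $\sum\mathbb Ev_a$, until one more variable reaches $0$ or $1$. Repeat until no variable is free. A coordinate stays fixed while it is heavy, and afterwards changes by at most $2$ in total.
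\end{proof}

\paragraph{Borel graphs.}
We write $G(x)$ and $G(Z)$ for the neighbours of a point or a set in a graph $G$. If $G$ is Borel with finite degrees, the Lusin--Novikov theorem \cite[18.10]{kec} shows that neighbours can be enumerated by Borel functions, and that $G(Z)$ is Borel when $Z$ is. We need this case of the measurable local lemma.

\begin{theor}[{\cite[Theorem 2.20]{ber}}]\label{lll}
Let $G$ be a Borel graph with degrees at most $\Delta$ on a standard probability space, and let $\Sigma$ be a finite set. For each $x$, let some maps $\{x\}\cup G(x)\to\Sigma$ be forbidden, in a Borel way, their proportion being at most $p$. If $p(\Delta^2+1)^8\le2^{-15}$, there is a measurable $\Sigma$-valued map with no forbidden restriction.
\end{theor}

\section{One Tree for Finitely Many Intervals}\label{finite}

\begin{theor}\label{onetree}
Every finite $\cF\subset\cD$ has a supporting tree of Borel sets, with constants $c_0,\delta_0$ that depend only on $W$ and satisfy
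$$
c_0\le \frac1{9W^2},\qquad c_0/\delta_0=2^{8W+3},\qquad \delta_0\ge W^{-KW}.
$$
\end{theor}

We first construct averaging operators that bring mass from $I$ and from $\tau(I)$ to a common set. Then we replace each averaging by a collapse to one point, which produces nested sets. Put
$$
R=4W,\qquad \ve=\frac1{400W^2},\qquad p_k=4^{-k},\qquad \sigma=\frac{\ve^R}{4R}.
$$

\subsection{Averaging.}

\begin{prop}\label{avg}
Let $n_1>n_2>\dots$ be the levels occurring in a finite collection $\cF$. There are Borel sets $S_I$, $I\in\cF$, disjoint for distinct intervals of equal level, with $\sigma|I|\le|S_I|\le\ve|I|$ and the following property. Let $P_s$ replace a function by its mean on each $S_I$ of level $n_s$, leaving it unchanged elsewhere. Then
$$
P_s\cdots P_11_{I_i}\ge p_R\quad\text{on }S_I,\qquad I\in\cF\cap\cD_{n_s},\ i=1,2.
$$
\end{prop}

\begin{proof}
Call the intervals of $\cD_{n_1}$ \emph{cells}, and let $\lambda$ be their length. An interval $I\in\cF$ has $|I|/\lambda$ \emph{links} $t=(x_1,x_2)$, where $x_1\subseteq I_1$ is a cell and $x_2$ is the cell in the same position in $I_2$. Links of different intervals count as different. Let $n(t)$ be the level of $I$, and let $t^m$ be the square of level $m$ whose sides contain $x_1$ and $x_2$.

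We run through the levels $n=n_1,n_1-1,\dots,0$ and \emph{accept} some links. An accepted link has a \emph{rank} $k(t)\le R$ and an \emph{expiry} $m(t)<n(t)$. It is \emph{alive} at the levels $m$ with $m(t)<m<n(t)$.

\paragraph{Ranks and parents.}
Let $t$ be a link of level $n$, and put $m_0=-1$. At step $k\ge1$, look for a level $m$ with $m_{k-1}<m<n$ and accepted links $t_1,t_2$ of rank $k$ and level greater than $n$, both alive at $m$, such that
\begin{equation}\label{parents}
t_1^m=t_2^m=t^m,\qquad x_1(t_1)=x_1(t),\qquad x_2(t_2)=x_2(t).
\end{equation}
If such an $m$ exists, let $m_k$ be the largest, fix a corresponding pair, and go to step $k+1$. Otherwise put $k(t)=k$ and $m(t)=m_{k-1}$. The \emph{parents} $t_1,t_2$ of $t$ are the pair fixed at step $k-1$. They expire at smaller levels than $t$.

If $k(t)=1$, the parents are the cells $x_1,x_2$. For this purpose a cell $x$ is an object of rank $0$, always alive, with $x_1(x)=x_2(x)=x$.

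Whichever links we accept, the following two statements hold.
\begin{itemize}
\item[(A)] At least half of the links of any $I\in\cF$ have rank at most $R$.
\item[(B)] For $L\in\cD_m$, $k\ge1$ and $i=1,2$, at most $W|L|/\lambda$ accepted links of rank $k$ are alive at $m$ and have $x_i\subseteq L$.
\end{itemize}

\paragraph{Verification of (A).}
For a link $t$ of $I$, let $w_i(t)$ count the squares $f$ with $F_i=I_i$ and $x_i(t)\subseteq\sh_i(f)$. The square $(I_1,I_2)$ is counted for both values of $i$.

Suppose that $1\le k<k(t)$ and $m_k\le n-2$. By maximality of $m_k$, a member $t_i$ of the pair fixed at step $k$ has $t_i^{m_k+1}\ne t^{m_k+1}$. The square $t_i^n$ is counted by $w_i(t)$, and $m_k$ is the largest level at which it lies in a common square with $(I_1,I_2)$. Different $k$ therefore give different squares, none equal to $(I_1,I_2)$. There are at least $k(t)-2$ such $k$, so $k(t)\le w_1(t)+w_2(t)$. By \eqref{width}, the mean of $w_1+w_2$ over the links of $I$ is at most $2W$. This gives (A).

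\paragraph{Verification of (B).}
Fix a square $f$ of level $m$, and consider the accepted links $t$ of rank $k$ that are alive at $m$ and have $t^m=f$. For each of them, \eqref{parents} had no solution with this $m$. Hence, for $i=1$ or $i=2$, the cell $x_i(t)$ differs from the $i$-th cell of every earlier link under consideration. Links of equal level have different $i$-th cells, and all these cells lie in $\sh_i(f)$. So there are at most $(|\sh_1(f)|+|\sh_2(f)|)/\lambda$ such links. Now sum over $f$ using \eqref{width}.

\paragraph{Slots and owners.}
The \emph{slots} $U_1(x),U_2(x)$ of a cell are its two halves. An accepted link of rank $k$ will have slots
$$
U_i(t)\subseteq U_i(t_i),\qquad |U_i(t)|=\ve^k\lambda/2,\qquad i=1,2.
$$
In particular, $U_i(t)\subseteq U_i(x_i(t))$. At each moment every point has one \emph{owner}, initially its cell. On acceptance, $t$ takes $U_i(t)$ from the points owned by $t_i$. At the beginning of level $m(t)$ it returns $U_i(t)$ to $t_i$. By then all links with parent $t$ have returned their slots. Links of rank $1$ never return theirs.

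Let $u_L$ denote the function obtained from $1_L$ by all averagings performed up to the present moment.

\paragraph{The step at level $n$.}
First the links with expiry $n$ return their slots. Now let $I\in\cF\cap\cD_n$. A link $t$ of $I$, of rank $k\le R$, is \emph{admissible} if both sets
\begin{equation}\label{good}
\{z\in U_i(t_i):\ t_i\text{ owns }z,\ u_{I_i}(z)\ge p_{k-1}/2\},\qquad i=1,2,
\end{equation}
have measure at least $\ve^k\lambda/2$. We show below that at least a quarter of the links of $I$ are admissible.

Accept the admissible links of the most frequent rank $k$, choose their slots inside the sets \eqref{good}, and let $S_I$ be the union of these slots. Then $\sigma|I|\le|S_I|\le\ve|I|$. Different intervals of level $n$ use different half-cells, so their sets are disjoint. Finally, average over each $S_I$. Half of $S_I$ consists of $i$-th slots, so after the averaging
\begin{equation}\label{pure}
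u_{I_i}\ge p_k\quad\text{on }S_I,\qquad i=1,2.
\end{equation}
This is the assertion of the proposition. It remains to count the admissible links, assuming \eqref{pure} at the levels greater than $n$.

\paragraph{The basic estimate.}
Fix $i$, $k\ge1$ and $L=I_i$. At any moment, let $H$ be the set of points owned by links $t$ of rank at least $k$ with $x_i(t)\subseteq L$. We claim that, after the returns at level $n$,
\begin{equation}\label{deficit}
\int_H(p_k-u_L)_+\le p_k\ve^{k+1}W|L|.
\end{equation}
The integral is initially zero, and we follow its changes.

A return at a level $m\ge n$ passes points to a parent of lower rank that lies in the same square of level $n$. So it adds nothing to $H$.

Next let $J$ be an interval of level greater than $n$ whose accepted links have rank $l$. If $l<k$ or $J_i\not\subseteq L$, then $S_J$ lies outside $H$ when it is averaged, and the integral does not increase. If $l=k$ and $J_i\subseteq L$, then $S_J$ joins $H$. It contributes nothing, because $u_L\ge u_{J_i}\ge p_k$ on $S_J$ by \eqref{pure}.

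Finally, let $l>k$ and $J_i\subseteq L$. For an accepted link $t$ of $J$, the slot $U_i(t)$ already belongs to $H$. So does the other slot, unless its parent lies in a square of level $n$ different from $t^n$. In that case $m(t)<n$ by \eqref{parents}, so $t$ is alive at level $n$, and the slot adds at most $p_k\ve^l\lambda/2$ to the integral. The subsequent averaging takes place inside $H$ and, by convexity, does not increase the integral.

By (B), the total increase is at most $\frac12p_k\sum_{l>k}\ve^lW|L|$. This proves \eqref{deficit}.

\paragraph{Counting admissible links.}
Fix $i$ and $0\le k<R$, with $L=I_i$. Consider the slots $U_i(t_i)$ for the links $t$ of $I$ with rank $k+1$. They lie in different cells. Their points not owned by $t_i$ lie in $i$-th slots of living links of rank $k+1$. By (B), these points have measure at most $\frac12\ve^{k+1}W|L|$.

The points owned by $t_i$ at which $u_L<p_k/2$ have measure at most $2\ve^{k+1}W|L|$, by \eqref{deficit}. For $k=0$ there are none, since points owned by a cell have never been averaged.

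If the set \eqref{good} is too small, then these two kinds of points occupy measure at least $\ve^k\lambda/4$ in $U_i(t_i)$. So this happens for at most $12\ve W|I|/\lambda$ links. Summing over $k$ and $i$, we lose a proportion at most $24\ve RW<1/4$ of the links. By (A), at least a quarter are admissible.
\end{proof}

\subsection{From averages to nested sets.}

\begin{proof}[Proof of Theorem~\ref{onetree}]
Let $\ell$ be the least integer with $2^\ell\ge48/(p_R\sigma)$. Suppose first that all levels of $\cF$ are congruent modulo $\ell$, and apply Proposition~\ref{avg}.

\paragraph{Collapsing.}
We shall select points $z_I\in S_I$. Let $\Phi_0$ be the identity. For the intervals $I$ of level $n_r$ put
$$
A_I=\Phi_{r-1}^{-1}(S_I),\qquad \Phi_r=z_I\ \text{ on }A_I,
$$
and let $\Phi_r=\Phi_{r-1}$ elsewhere. The sets of one level are disjoint. Every $\Phi_s$ with $s\ge r$ is constant on $A_I$, so each later set contains $A_I$ or misses it. Thus the family is nested.

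For $I$ of level $n_s$, $B\in\{[0,1),I_1,I_2\}$ and $0\le r<s$, put
$$
\varphi_{I,r}=P_{r+1}\cdots P_{s-1}1_{S_I},\qquad Y_r(I,B)=\int_B\varphi_{I,r}\circ\Phi_r .
$$
Then $Y_{s-1}=|A_I\cap B|$. By self-adjointness, $Y_0=\int_{S_I}P_s\cdots P_11_B$. This equals $|S_I|$ for $B=[0,1)$, and is at least $p_R|S_I|$ for $B=I_i$. Moreover,
$$
Y_r-Y_{r-1}=\sum_{J\in\cF\cap\cD_{n_r}}|A_J\cap B|\Big(\varphi_{I,r}(z_J)-\frac1{|S_J|}\int_{S_J}\varphi_{I,r}\Big).
$$

\paragraph{Selecting the points.}
By induction on $r$ we arrange that
\begin{equation}\label{step}
|Y_r(I,B)-Y_{r-1}(I,B)|\le6\cdot2^{s-r}2^{-n_r}
\end{equation}
for all $s>r$, all $I$ of level $n_s$ and all three $B$. Once this holds for every $r<s$, we have
$$
\big||A_I\cap B|-Y_0\big|\le6|I|\sum_{j\ge1}2^{j(1-\ell)}\le24\cdot2^{-\ell}|I|\le p_R|S_I|/2,
$$
and consequently
\begin{equation}\label{sizes}
|A_I|\le2|S_I|,\qquad |A_I\cap I_i|\ge p_R|S_I|/2.
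\end{equation}
At stage $r$ we thus know that $|A_J|\le2^{-n_r}$ for $J$ of level $n_r$. Let $z$ be uniformly distributed in $S_J$, and form the vector with entries $2^{r-s}|A_J\cap B|\varphi_{I,r}(z)$, indexed by the pairs $(I,B)$ with $s>r$. It takes finitely many values. For each $s$, the functions $\varphi_{I,r}$ with $I$ of level $n_s$ have sum at most $1$. Hence the vector has $\ell^1$ norm at most $3\cdot2^{-n_r}$, and Lemma~\ref{round} gives points $z_J$ satisfying \eqref{step}.

\paragraph{Merging.}
For general $\cF$, carry out the construction separately for each residue $a$ of the level modulo $\ell$. Classify further by the integer $q\ge0$ with $2^q\sigma\le|S_I|/|I|<2^{q+1}\sigma$. Choose disjoint sets $V_{a,q}$ that contain the proportion $2^{-q-1}/\ell$ of every $A_I$ and every $A_I\cap I_i$. For $I$ in the class $(a,q)$, replace $A_I$ by $A_I\cap V_{a,q}$. The resulting sets form one nested family. By \eqref{sizes}, its constants are
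$$
c_0=2\sigma/\ell,\qquad \delta_0=p_R\sigma/(4\ell),
$$
which satisfy the stated bounds.
\end{proof}

\section{The Number of Trees}\label{infinite}

In this section we work on $\Omega=\{0,1\}^{\mathbb N}$, with cylinders as dyadic intervals. Binary expansion identifies $[0,1)$ with $\Omega$ less a countable set, so trees on $\Omega$ restrict to trees on $[0,1)$.

The small intervals of $\cD$ accumulate along a graph. We cover this graph by few star forests, and build one tree for each forest.

\subsection{The limit graph.}

Let $\Gamma$ be the Borel set of pairs $(x,y)$ such that for every $m$ there is $n\ge m$ with $\tau(D_n(x))\subseteq D_m(y)$. By K\"onig's lemma, for fixed $x$ and $m$,
\begin{equation}\label{konig}
\text{for all large $n$ there is $y\in\Gamma(x)$ with }\tau(D_n(x))\subseteq D_m(y).
\end{equation}
If $y\in L\cap\Gamma(x)$ with $L\in\cD$, then $x\in\tau^{-1}(Q(L))^*$. Covering a set $Z$ by dyadic intervals, we obtain for outer measure
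\begin{equation}\label{back}
|\Gamma^{-1}(Z)|\le C|Z|.
\end{equation}

\begin{lemma}\label{density}
Let $P$ be a Borel set and $\eta>0$. For almost every $x$ and all sufficiently large $m$, depending on $x$, the following holds. If $y\in\Gamma(x)$ and $J=\tau(D_n(x))\subseteq D_m(y)$, then $\big||P\cap J|/|J|-1_P(y)\big|\le\eta$.
\end{lemma}

\begin{proof}
Choose a finite union $P'$ of dyadic intervals with $|P\triangle P'|\le\theta$. Let $\cB$ consist of the dyadic intervals in which $P\triangle P'$ has density greater than $\eta$, so that $|\cB^*|\le\theta/\eta$. Suppose that $x$ lies outside $\tau^{-1}(\cB)^*\cup\Gamma^{-1}(P\triangle P')$. Then the assertion holds as soon as $P'$ is a union of intervals of level $m$. The excluded set has measure at most $C\theta/\eta+C\theta$, and $\theta$ is arbitrary.
\end{proof}

\begin{prop}\label{stars}
There are $N_0\le C+K\sqrt{C\log2C}$ Borel maps $\rho_j:\Omega\to\Omega$ with the following properties.
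\begin{itemize}
\item[(a)] Each fibre of $\rho_j$ has at most $5C^2$ points, and $|\rho_j^{-1}(\rho_j(B))|\le9C^2|B|$ for Borel sets $B$.
\item[(b)] For almost every $x$ and every $y\in\Gamma(x)$, there is $j$ with $\rho_j(x)=\rho_j(y)$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma~\ref{density} to the countably many sets $P=\tau(Q(L))^*$, with $\eta=1/2$. It shows that, for $x$ outside a Borel null set, $x\in L$ implies $\Gamma(x)\subseteq\tau(Q(L))^*$. Remove from $\Gamma$ the pairs whose first entry lies in this null set. Let $G$ be the undirected graph, without loops, formed by the remaining pairs. Together with \eqref{back}, this gives
\begin{equation}\label{expand}
|G(Z)|\le2C|Z|.
\end{equation}
Every null set is therefore contained in a Borel null set $Z$ with $G(Z)\subseteq Z$. We freely delete the edges inside such sets, which does not affect the neighbours of other points.

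\paragraph{A fractional orientation.}
For a Borel set $X$, sum \eqref{expand} over $Z=X\cap L$, $L\in\cD_m$, and let $m\to\infty$. Monotone convergence gives
\begin{equation}\label{count}
\int_\Omega\#(G(y)\cap X)\,dy\le2C|X|.
\end{equation}
In particular, we may assume that all degrees are finite. On Borel sets $E$ of ordered edges consider the finite measures
$$
\mu_1(E)=\int\#\{y:(x,y)\in E\}\,dx,\qquad \mu_2(E)=\int\#\{x:(x,y)\in E\}\,dy .
$$
They are equivalent by \eqref{expand}. Let $\omega=d\mu_2/d\mu_1$. By symmetry and \eqref{count}, after a further deletion,
$$
\omega(x,y)\,\omega(y,x)=1,\qquad \sum_{y\in G(x)}\omega(x,y)\le2C .
$$
Hence $\omega\ge1/(2C)$, and all degrees are at most $\Delta=\lfloor4C^2\rfloor$.

Put $w=\omega/2$ where $\omega\le1$, and $w=1-1/(2\omega)$ where $\omega\ge1$. Then $w\le\omega/2$, so
$$
w(x,y)+w(y,x)=1,\qquad \sum_{y\in G(x)}w(x,y)\le C .
$$

\paragraph{Colouring by stars.}
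We adapt the colouring of \cite{amr}. With a large absolute constant $K_1$, let
$$
r=\lceil K_1\sqrt{C\log2C}\,\rceil,\qquad N_0=\lceil C\rceil+1+3r .
$$
Label each point $x$ with $N_0$ uniform variables in $\{1,\dots,2N_0\}$ and $\Delta$ uniform variables in $\{1,\dots,\Delta\}$, all independent. The first group determines a set $\Lambda(x)\subseteq\{1,\dots,N_0\}$ containing each colour with probability $r/(2N_0)$. The second orients each edge $\{x,y\}$ with $x<y$ lexicographically: it points to $y$ with probability $\lfloor\Delta w(x,y)\rfloor/\Delta$. The expected out-degree of every point is at most $C+1$.

Forbid the labellings of $\{x\}\cup G(x)$ for which one cannot assign distinct colours $j(x,y)\in\Lambda(y)\setminus\Lambda(x)$ to the out-neighbours $y$ of $x$. By Chernoff's inequality, each of the events
$$
\text{the out-degree exceeds }C+1+r,\qquad \#\Lambda(x)>r
$$
has probability at most $e^{-r^2/(8N_0)}$. If neither occurs, colour the out-neighbours one at a time. At least $r$ colours outside $\Lambda(x)$ are unused at each step, and $\Lambda(y)$ misses them all with probability at most $e^{-r^2/(2N_0)}$. The forbidden proportion is thus at most
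$$
(\Delta+2)e^{-r^2/(8N_0)}\le(\Delta+2)(2C)^{-K_1/48}.
$$
For large $K_1$, Theorem~\ref{lll} applies. After deleting the edges inside another null set, the labelling and the colours $j(x,y)$ may be taken Borel.

Put $\rho_j(x)=y$ if $j(x,y)=j$, and $\rho_j(x)=x$ if there is no such $y$. In the first case $j\in\Lambda(y)$, so $\rho_j(y)=y$. This proves (b). Since $\rho_j(x)\in\{x\}\cup G(x)$, part (a) follows from the degree bound and \eqref{expand}.
\end{proof}

\subsection{Adapted intervals.}

A \emph{$j$-set} is a Borel union of fibres of $\rho_j$. The $j$-sets form a non-atomic $\sigma$-algebra. An interval $I$ is \emph{adapted} to a finite partition $\cP$ if some $P\in\cP$ satisfies $|I_i\setminus P|\le\delta_0|I|/2$ for both $i=1,2$. Put
$$
c_1=9C^2c_0\le1,\qquad \delta_1=\delta_0/(10C^2).
$$

\begin{lemma}\label{adapt}
For each $j\le N_0$, let $\cP^j$ be a finite partition of $\Omega$ into $j$-sets.
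\begin{itemize}
\item[(a)] The intervals of level at least $n$ that are adapted to no $\cP^j$ cover a set whose measure tends to $0$ as $n\to\infty$.
\item[(b)] A finite collection of intervals adapted to $\cP^j$ has a supporting tree with constants $c_1,\delta_1$ that consists of $j$-sets, each contained in a member of $\cP^j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For almost every $x$, choose $m$ as in Lemma~\ref{density}, simultaneously for all members of the partitions, with $\eta=\delta_0/2$. For large $n$, take $y$ as in \eqref{konig} and $j$ with $\rho_j(x)=\rho_j(y)$. The member $P\in\cP^j$ containing $x$ also contains $y$. Lemma~\ref{density} and Lebesgue's density theorem show that $D_n(x)$ is adapted to $\cP^j$ for large $n$. Thus almost every point lies in only finitely many of the intervals in question.

(b) Take the tree of Theorem~\ref{onetree}, and intersect its set for $I$ with a member of $\cP^j$ witnessing that $I$ is adapted. This gives nested sets $B_I$ with $|B_I|\le c_0|I|$ and $|B_I\cap I_i|\ge\delta_0|I|/2$.

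Let $s=\lfloor5C^2\rfloor$. Choose Borel maps $e_1,\dots,e_s$, constant on fibres of $\rho_j$, such that $e_1(x),\dots,e_s(x)$ list the fibre of $x$, possibly with repetitions. Partition $\Omega$ into $j$-sets $V_1,\dots,V_s$, each containing the proportion $1/s$ of every set $B_I\cap I_i\cap\{x:e_r(x)=x\}$. Put $e=e_r$ on $V_r$, and $A_I=e^{-1}(B_I)$.

These are nested $j$-sets, and $A_I\subseteq\rho_j^{-1}(\rho_j(B_I))$. This gives the upper bound and the containment. Finally, $A_I$ contains the fixed points of $e$ in $B_I$, so $|A_I\cap I_i|\ge|B_I\cap I_i|/s\ge\delta_1|I|$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}

\paragraph{Blocks.}
We choose integers $0=n_0<n_1=1<n_2<\cdots$. Block $l$ consists of the intervals with level in $[n_l,n_{l+1})$. For each $j$ we also construct successively finer finite partitions $\cP^j_l$ into $j$-sets, starting with $\cP^j_{-2}=\cP^j_{-1}=\{\Omega\}$.

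Once $n_{l+1}$ is known, assign each interval of block $l$ to some $j$ for which it is adapted to $\cP^j_{l-2}$. If there is no such $j$, call the interval \emph{exceptional}. Blocks $0$ and $1$ have no exceptional intervals. Lemma~\ref{adapt}(b) gives sets $A_I$ for the intervals assigned to $j$.

Complete the maximal sets among these $A_I$ to a finite partition $\cT^j_l$ of $\Omega$ into $j$-sets. We require that $\cT^j_l$ refines $\cP^j_{l-2}$ and that its members have measure at most $2^{-n_l}$. Let $\cP^j_l$ be generated by $\cP^j_{l-1}$, $\cT^j_l$ and these $A_I$.

Now choose $n_{l+2}$ so large that
\begin{equation}\label{gap}
2^{n_{l+2}}\ge2^{2n_{l+1}+l+13}/\delta_1,\qquad |Z_{l+2}|\le\delta_02^{-n_{l+1}-l-2}.
\end{equation}
Here $Z_l$ is the union of the sets $I_1\cup I_2$ over the exceptional intervals of block $l$. By Lemma~\ref{adapt}(a) and \eqref{global}, the second condition can be secured whatever the later choice of $n_{l+3}$.

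\paragraph{Two trees for the exceptional intervals.}
Let $\{B_I\}$ be the tree of Theorem~\ref{onetree} for the exceptional intervals of block $l$. Replace $B_I$ by
$$
(B_I\cap Z_l)\setminus\bigcup_{l'\ge l+2}Z_{l'} .
$$
By \eqref{gap}, this removes measure at most $\delta_0|I|/2$ from $B_I\cap I_i$. Sets from different blocks of equal parity are now disjoint. The exceptional intervals thus form two collections with supporting trees.

\paragraph{One tree for each $j$.}
Fix $j$ and drop it from the notation. The sets of block $l$ are compatible with those of the blocks up to $l-2$, but possibly not with those of block $l-1$. We separate neighbouring blocks by coupling from the past.

Give the members of all the partitions $\cT_l$ independent labels, equal to $2$ or $3$ with probability $1/2$. Let $\xi_l(z)$ be the label of the member of $\cT_l$ containing $z$. For fixed $z$, the \emph{path} from $l$ is obtained by iterating $l\mapsto l-\xi_l(z)$ while the index is non-negative; it includes $l$ itself. Call $k\ge0$ a \emph{renewal} of $z$ if
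$$
(\xi_{k+2}(z),\xi_{k+3}(z),\xi_{k+4}(z))=(2,3,2).
$$
A path from an index at least $k+2$ visits one of $k+2,k+3,k+4$, so it visits the renewal $k$. Two renewals cannot be consecutive. Hence the paths from the renewals of $z$ are ordered by inclusion.

Let $M_l$ be the set of $z$ for which $l$ lies on the path from some renewal. We have shown that
\begin{equation}\label{path}
\text{if $z\in M_l$ and $k\le l$, then }\ z\in M_k\iff k\text{ lies on the path from }l .
\end{equation}
For $I$ in block $l$, put $\widetilde A_I=A_I\cap M_l$.

\paragraph{Verification of nestedness.}
Within one block it is clear. Let $I$ and $J$ lie in blocks $k<l$, and let $z\in\widetilde A_I\cap\widetilde A_J$. By \eqref{path}, $k\le l-2$. Any $z'\in\widetilde A_J$ lies in the same member of $\cT_l$ as $z$, hence in the same member of $\cP_{l-2}$. Therefore $z'\in A_I$, and the path from $l$ is the same for $z'$ as for $z$. By \eqref{path}, $z'\in M_k$. Thus $\widetilde A_J\subseteq\widetilde A_I$.

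\paragraph{Verification of the measure estimates.}
Let $I$ lie in block $k$ and let $B=A_I\cap I_i$. The set $E_k$ of points with renewal $k$ is contained in $M_k$, and $|B\cap E_k|$ has mean $|B|/8$. The events $z\in E_k$ and $z'\in E_k$ are independent unless $z,z'$ share a member of $\cT_{k+2}$, $\cT_{k+3}$ or $\cT_{k+4}$. So the variance is at most $3\cdot2^{-n_{k+2}}|B|$, and
$$
\mathbb P\big(|B\cap E_k|<|B|/16\big)\le768\cdot2^{-n_{k+2}}/|B| .
$$
Block $k$ contributes at most $2^{n_{k+1}+1}$ sets $B$, each of measure at least $\delta_12^{-n_{k+1}}$. By \eqref{gap}, their probabilities have sum at most $2^{-k-2}$. Summing over $k$, we find labels for which $|\widetilde A_I\cap I_i|\ge\delta_1|I|/16$ for all $I$ and $i$.

We have obtained $N_0+2$ trees with constants $c=c_1$ and $\delta=\delta_1/16$. Their distortion is $1440\,C^42^{8W+3}$. Since $C\le W$, all bounds of Theorem~\ref{main} follow. \qed

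\section{Examples}\label{examples}

\subsection{Many trees are needed.}

We prove Theorem~\ref{lower}(a), again working on $\Omega$.

\paragraph{The rearrangement.}
Let $\mathbb F$ be the free group on $g_1,\dots,g_d$. It is residually a finite $2$-group \cite{iwa}, and chief factors of finite $2$-groups have order $2$. Hence there are normal subgroups $\mathbb F=H_0>H_1>\cdots$ with trivial intersection, each of index $2$ in its predecessor.

Identify $\cD_n$ with $\mathbb F/H_n$, respecting inclusions. Left multiplication acts by automorphisms of the dyadic tree, and so acts on $\Omega$ preserving measure. An element $\gamma\ne1$ moves every sufficiently small interval, so the action is free. Put $\tau=g_i$ on $\cD_n$ for $n\equiv i\pmod d$. Then $\tau(Q(I))^*\subseteq\bigcup_ig_iI$, and likewise for $\tau^{-1}$. Thus $C\le d$.

Suppose that $\cF_1,\dots,\cF_N$ cover $\cD$ and have supporting trees with constants $c,\delta$. Write $x\sim_jy$ if $x$ and $y$ belong to the same sets of the $j$-th tree, and put $[x]_j=\{\gamma x:\gamma\in\mathbb F,\ \gamma x\sim_jx\}$. Let $X_{j,i}$ be the set of $x$ with $D_n(x)\in\cF_j$ for infinitely many $n\equiv i\pmod d$. For each $i$, these sets cover $\Omega$.

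\paragraph{For almost every $x\in X_{j,i}$ we have $g_ix\sim_jx$.}
Let $B$ be a set of the $j$-th tree, and let $x$ and $g_ix$ be Lebesgue points of $1_B$. Take a small $I=D_n(x)\in\cF_j$ with $n\equiv i$. Since $|A_I|<|B|$, the set $A_I$ lies in $B$ or in its complement. Whichever contains it has density at least $\delta$ in both $D_n(x)$ and $D_n(g_ix)$. For large $n$ this forces $1_B(x)=1_B(g_ix)$. There are only countably many $B$.

\paragraph{For almost every $x\in X_{j,i}$ the class $[x]_j$ is finite.}
For finite $\Lambda\subset\mathbb F$, let $Y_\Lambda$ be the set of $z$ with $\gamma z\sim_jz$ for all $\gamma\in\Lambda$. Almost every $x$ is a density point of each $Y_\Lambda$ containing it. If $x\in Y_\Lambda$ and $I=D_n(x)\in\cF_j$ is small, then $A_I\cap I\cap Y_\Lambda$ has measure at least $\delta|I|/2$. Its images under the elements of $\Lambda$ are disjoint subsets of $A_I$. Hence $\#\Lambda\le2c/\delta$.

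\paragraph{Counting edges.}
Let $V_j=\{x:[x]_j\text{ is finite}\}$ and $d_j(x)=\#\{i:g_ix\sim_jx\}$. The two preceding paragraphs give $\sum_j\int_{V_j}d_j\ge d$.

A finite class spans a forest in the Cayley tree of $\mathbb F$, so $\sum_{z\in[x]_j}d_j(z)<\#[x]_j$. Because the action preserves measure, averaging over the finite classes does not change the integral. Therefore
$$
\int_{V_j}d_j=\int_{V_j}\frac1{\#[x]_j}\sum_{z\in[x]_j}d_j(z)\,dx<1 .
$$
It follows that $N>d$. \qed

\subsection{Exponential distortion is needed.}

We prove Theorem~\ref{lower}(b).

\paragraph{The shift.}
Fix $M$. A \emph{bracket} of height $0$ is a single integer. A bracket of height $h\ge1$ is an interval of integers consisting of a first element, its \emph{marker}, followed by $M$ consecutive brackets of height $h-1$. Partition the positive integers into consecutive brackets of height $d$, using the value $M$ for the $M$-th of them.

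If $\{n\}$ is a bracket of height $0$, let $t_1<\dots<t_d$ be the markers of the brackets containing it, and put $a_n=\sum_k2^{-t_k}$. For all other $n$ put $a_n=0$.

For $l\ge n$, the non-zero digits of $a_l$ up to position $n$ form an initial segment of the markers of the brackets containing $n$. So $\kappa\le d+1$ and $W\le4d+4$.

Suppose that $\cF_1,\dots,\cF_N$ cover $\cD$ and have supporting trees with constants $c,\delta$. Put $\pi=\delta/c$, fix $\ell$ with $2^\ell\pi>1$, and let $0<\eta<1$. Let $\cP^j_n$ be the partition generated by the sets of the $j$-th tree with level at most $n$; null atoms are ignored. For a set $A$ of positive measure and a word $v$ on given digit positions, let $\nu_A(v)$ be the proportion of $A$ whose binary digits agree with $v$.

\paragraph{Choosing a level.}
Begin with a bracket of height $d$ and very large $M$. We descend through $d$ steps. At step $k$ we are in a bracket with marker $t_k$, inside brackets with markers $t_1,\dots,t_{k-1}$.

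For $m\ge t_k$, consider words $v$ on the positions $\{1,\dots,m\}\setminus\{t_1,\dots,t_{k-1}\}$. Let $\bar v$ be $v$ with the digit at $t_k$ changed, and put
$$
r_j(m,m')=\sum_{A\in\cP^j_{m'}}|A|\sum_v\nu_A(v)^2,\qquad
s_j(m,m')=\sum_{A\in\cP^j_{m'}}|A|\sum_v\nu_A(v)\nu_A(\bar v).
$$
These numbers lie in $[0,1]$, and $s_j$ is non-increasing in $m$.

If $M$ is large in terms of $N,\ell,\eta$, Ramsey's theorem gives first elements $m_1<\dots<m_5$ of five of the $M$ sub-brackets, at mutual distances at least $\ell$, such that each $r_j$ and each $s_j$ varies by at most $\eta$ on the pairs $(m_a,m_b)$ with $a<b$. Descend to the sub-bracket starting at $m_3$. After $d$ steps we reach a single level $n$, and $m_3\le n<m_4$ at every step.

\paragraph{Choosing a set.}
Consider the intervals $I\in\cD_n$ whose digits at $t_1,\dots,t_d$ vanish. For them, $\tau$ changes exactly these digits. Some $\cF_j$ contains such intervals of total length at least $2^{-d}/N$. Fix this $j$ and drop it from the notation. Let $\mathcal A$ consist of the maximal sets among the corresponding $A_I$. These are disjoint and have total measure at least $\delta2^{-d}/N$.

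Fix a step $k$, with its numbers $m_1,\dots,m_5$. Let $v$ range over the words used at that step with $m=m_1$, and let $b$ range over the words on the positions in $(m_1,n]$. Put
$$
e_k(A)=\sum_{v,b}\big|\nu_A(v,b)\nu_A(\bar v)-\nu_A(\bar v,b)\nu_A(v)\big| .
$$
We claim that
\begin{equation}\label{err}
\sum_{A\in\mathcal A}|A|\,e_k(A)\le4\sqrt\eta .
\end{equation}

Each $A\in\mathcal A$ is a union of atoms $A'$ of $\cP_{m_5}$. It lies in one atom of $\cP_{m_2}$, because the generators of that partition have larger measure than $A$, by the choice of $\ell$. The vector $(\nu_A(v))_v$ is the weighted mean of the vectors $(\nu_{A'}(v))_v$, and the mean minimises the quadratic deviation. Hence, with $\ell^2$ norms taken over $v$,
\begin{equation}\label{var}
\sum_{A\in\mathcal A}\sum_{A'\subseteq A}|A'|\,\|\nu_{A'}-\nu_A\|_2^2\le r(m_1,m_5)-r(m_1,m_2)\le\eta .
\end{equation}
In $e_k(A)$, expand $\nu_A(v,b)$ and $\nu_A(\bar v,b)$ over the atoms $A'$. Then replace the factors $\nu_A(v)$ and $\nu_A(\bar v)$ by their values for $A'$. This gives
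$$
|A|\,e_k(A)\le\sum_{A'\subseteq A}|A'|\big(e_k(A')+2\|\nu_{A'}-\nu_A\|_2\big).
$$
Write $\nu_{A'}(v)=\sum_{b'}\nu_{A'}(v,b')$ in $e_k(A')$. The terms with $b'=b$ cancel, so
$$
e_k(A')\le2\sum_v\sum_{b\ne b'}\nu_{A'}(v,b)\,\nu_{A'}(\bar v,b').
$$
Therefore
$$
\sum_{A'}|A'|e_k(A')\le2\big(s(m_1,m_5)-s(n,m_5)\big)\le2\big(s(m_1,m_5)-s(m_4,m_5)\big)\le2\eta .
$$
Together with \eqref{var} and the Cauchy--Schwarz inequality, this proves \eqref{err}.

Summing \eqref{err} over $k$, we find $A=A_I\in\mathcal A$ such that
$$
e_k(A)\le\theta:=4dN2^d\sqrt\eta/\delta\qquad\text{for all }k .
$$
We take $\eta$ so small that $\theta<\pi^2$.

\paragraph{Each marker costs a factor of four.}
Let $\alpha_k$ be the proportion of $A$ whose digits agree with those of $I$ at the positions $\{1,\dots,n\}\setminus\{t_1,\dots,t_k\}$. Define $\beta_k$ in the same way for $\tau(I)$. Then $\pi\le\alpha_k,\beta_k\le1$ for $0\le k\le d$.

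At step $k$, the later markers exceed $m_1$. So $I$ and $\tau(I)$ have words $(v,b)$ and $(\bar v,b')$. We have $\alpha_{k-1}=\nu_A(v,b)$ and $\alpha_k=\nu_A(v,b)+\nu_A(\bar v,b)$. Since $\nu_A(v)\ge\pi$ and $e_k(A)\le\theta$,
$$
\alpha_k\ge\alpha_{k-1}\frac{\nu_A(v)+\nu_A(\bar v)}{\nu_A(v)}-\frac\theta\pi
\ge\Big(1-\frac\theta{\pi^2}\Big)\alpha_{k-1}\frac{\nu_A(v)+\nu_A(\bar v)}{\nu_A(v)} .
$$
The same holds for $\beta_k$, with $v$ and $\bar v$ exchanged. Multiplying and using $(x+y)^2\ge4xy$, we get
$$
\alpha_k\beta_k\ge4(1-\theta/\pi^2)^2\alpha_{k-1}\beta_{k-1}.
$$
Thus $1\ge4^d(1-\theta/\pi^2)^{2d}\pi^2$. Letting $\eta\to0$ gives $c/\delta\ge2^d$. \qed

\medskip

The two gaps mentioned in the introduction would be closed by the following statement, which we have not been able to prove.

\begin{conjecture}
Theorem~\ref{main} holds with $c=1$ and $\delta\ge2^{-KC}$.
\end{conjecture}

\begin{thebibliography}{99}

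\bibitem{amr} N. Alon, C. McDiarmid and B. Reed, Star arboricity, \emph{Combinatorica} 12 (1992), 375--380.

\bibitem{bf} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{ber} A. Bernshteyn, Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics, \emph{Invent. Math.} 233 (2023), 495--542.

\bibitem{fig} T. Figiel, On equivalence of some bases to the Haar system in spaces of vector-valued functions, \emph{Bull. Polish Acad. Sci. Math.} 36 (1988), 119--131.

\bibitem{iwa} K. Iwasawa, Einige S\"atze \"uber freie Gruppen, \emph{Proc. Imp. Acad. Tokyo} 19 (1943), 272--274.

\bibitem{km} A. Kamont and P. F. X. M\"uller, Rearrangements with supporting trees, isomorphisms and combinatorics of coloured dyadic intervals, arXiv:0909.4926.

\bibitem{kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

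\bibitem{lech} R. Lechner, The one-third-trick and shift operators, arXiv:1207.2347.

\bibitem{lp} R. Lechner and M. Passenbrunner, Adaptive deterministic dyadic grids on spaces of homogeneous type, arXiv:1312.3490.

\bibitem{lev} G. Levitt, On the cost of generating an equivalence relation, \emph{Ergodic Theory Dynam. Systems} 15 (1995), 1173--1181.

\bibitem{pw} J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \emph{Random Structures Algorithms} 9 (1996), 223--252.

\bibitem{sem} E. M. Semenov, Equivalence in $L_p$ of permutations of the Haar system, \emph{Dokl. Akad. Nauk SSSR} 242 (1978), 1258--1260.

\end{thebibliography}
\end{document}
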